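# Penelope: a Deep Space Gravity Test without Accelerometer or Force Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The Odyssey proposal and its successors separate gravity from non-gravitational forces with an inertial sensor or with a model of the spacecraft. We show that a rigid probe of suitable shape needs neither. The probe flies behind a roof-shaped sunshield and is tracked in three attitudes, 60° apart. The sum of the two outer accelerations, minus the central one, equals the gravitational acceleration.

We prove that: *i)* this identity is exact for every body-fixed force and every isotropic surface law; *ii)* no scheme has fewer attitudes, and no averaging by spin or reversal achieves the same cancellation; *iii)* a four-attitude variant has the least error amplification possible for a generic polyhedron; *iv)* a fourteen-attitude variant also cancels every first-order effect of solar heating, on the spacecraft or on a sensor inside it.

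We then construct a range estimator with explicit error bounds. Under stated engineering tolerances, a three-year arc from 40 to 55 AU gives an accuracy of $1.2\times10^{-13}$ m/s². This is about 70 times better than Odyssey's Enigma beacon and 80 times better than the later OSS design. Concepts that fly two separate bodies quote smaller errors, and we do not improve on their figures.

## 1 Introduction

A tracked probe tests the law of gravity only as well as the other forces on it are known. The Pioneer anomaly, now attributed to thermal recoil [2,3], is the best known example. The Odyssey proposal [1] offered two solutions. Its main spacecraft carries an accelerometer whose bias is rejected by flipping, for an accuracy of $4\times10^{-11}$ m/s² up to 13 AU. Its Enigma beacon relies on a calibrated surface model, for $8\times10^{-12}$ m/s² from 10 to 50 AU.

The accelerometer has since been improved to a precision of $10^{-12}$ m/s² in three hours [4], and was proposed again in [5,6]. Flipping the sensor does not remove the attraction of the spacecraft on the proof mass. Once self-gravity, alignment and positioning are counted, the OSS study expects $10^{-11}$ m/s² [5]. Without a sensor, the mean solar radiation pressure must be modelled, and a recent study still expects this to be a limiting error [7].

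Nieto and Turyshev [8] proposed reversing the whole spacecraft to cancel body-fixed forces, aiming at systematic errors of order $10^{-11}$ m/s². Their scheme is the closest precursor of ours. Better figures have required two bodies. Chui and Penanen [9] expect about $10^{-14}$ m/s² with released test masses. Buscaino et al. [10] use a spinning drag-free craft and a relay, and budget $4\times10^{-17}$ m/s² for constant disturbances.

Neither reversal nor spin removes a force that stays aligned with the Sun. In [10], for example, the solar thermal gradient survives the spin and must be held below $3\times10^{-5}$ K by insulation. Such a force can be fitted as $1/r^2$ only if the surfaces do not age, and the fit absorbs part of the signal.

Here we cancel Sun-locked and body-fixed forces together, by giving some attitudes a negative weight. One attitude undoes the work of the others, hence the name Penelope. The idea is related to the flux-addition test of photometry [11] and to the closed paths of ridge function theory [12]. Attitude steering has also been proposed to calibrate force models of solar sails [13]. We know of no earlier scheme that cancels an unknown surface law exactly.

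Section 2 states the results, Section 3 describes a reference mission, and Section 4 gives the proofs and the error budget.

## 2 Scientific objectives

### 2.1 Deep space gravity without a force model

The spacecraft is enclosed in a convex polyhedron with outward unit normals $n_i$. By an *attitude* we mean the unit vector $u$ pointing to the Sun in the body frame. Face $i$ is lit when $n_i\cdot u>0$. After the known gravity field has been subtracted, the sunward acceleration is

$$a(u)=g+f(u),$$

where $g$ is the unmodelled gravitational acceleration and $f$ is non-gravitational. We consider two classes of unknown functions $f$.

**Class S (surface forces).**

$$f(u)=s\cdot u+\sum_i\varphi_i(n_i\cdot u),\qquad \varphi_i(\mu)=0\ \text{ for }\mu\le0. \tag{1}$$

The vector $s$ and the functions $\varphi_i$ are arbitrary. The first term contains all body-fixed forces, such as the recoil from internal heat and steady leaks.

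The sum contains sunlight and the radial solar wind. On a convex body, faces neither shade nor illuminate each other. If a surface is *isotropic*, meaning that its response is invariant under rotation about its normal, its force along $u$ depends only on the incidence. Equation (1) thus covers absorption, any isotropic scattering law and local re-emission. The coating may vary from point to point and may have aged in an unknown way.

**Class T (thermally coupled forces and sensor errors).**

$$f(u)=s\cdot u+\sum_i V_i(n_i\cdot u)\cdot u,\qquad V_i(\mu)=0\ \text{ for }\mu\le0, \tag{2}$$

with arbitrary vector functions $V_i$. Taking $V_i=\varphi_i n_i/\mu$ shows that T contains S.

The power absorbed at each point of face $i$ depends only on $n_i\cdot u$. Hence any body-frame vector that responds linearly to the absorbed power has, in the steady state, the form $s+\sum_iV_i$. Examples are the recoil from heat conducted through the spacecraft, the thermal bias of a proof mass, and self-gravity including its change under thermal distortion.

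A *design* is a finite set of distinct attitudes $u_k$ with non-zero weights $w_k$ such that $\sum w_k=1$. It is *exact* for a class if

$$\sum_k w_k\,a(u_k)=g$$

for every $f$ in that class. Its *gain* is $G=\sum|w_k|$. If each $a(u_k)$ has a further error of at most $\eta$, the worst error on $g$ is $G\eta$.

**Theorem 1.**

*a) A rhombic prism with a 120° ridge has a design exact for S, with three attitudes and gain 3.*

*b) There is a triangular pyramid, with no three normals coplanar, that has a design exact for S with four attitudes and gain 2.*

*c) There is a tetrahedron that has a design exact for T, with fourteen attitudes and gain 29/3.*

### 2.2 Limits of attitude modulation

**Theorem 2.** *Let $f$ be unknown in class S.*

*a) Suppose that each attitude used lights at most $M$ faces, and that each measurement has an error of at most $\eta$. Then every estimator of $g$, linear or not, has worst-case error at least $\eta(M+1)/(M-1)$. For $M=1$, $g$ is not identifiable. In particular, every exact design has a negative weight.*

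*b) If no three normals are coplanar, the worst-case error is at least $2\eta$, whatever attitudes are used.*

*c) For a rectangular box, $g$ is not identifiable from any set of attitudes.*

*d) An exact design has at least three attitudes. If it has three, they can be labelled $u_+,u_0,u_-$, with weights $1,-1,1$ and $u_0=u_++u_-$. They are then coplanar and 60° apart.*

The design of Theorem 1a lights at most two faces, so its gain is optimal by part a). Its attitudes and weights are the only ones possible by part d). The pyramid is optimal by part b). Spin and reversal are averages with positive weights, which part a) excludes. Part c) shows that an exposed cubic bus would not work.

### 2.3 Scientific scenario

The baseline is the three-attitude design. It measures a weighted three-year mean of $g$ with a root mean square error of at most $1.2\times10^{-13}$ m/s², given the tolerances of Section 4.6. Theorems 1 to 3 are proved. This number is a forecast conditional on those tolerances, which we have not tested by experiment or simulation.

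For scale, a Kuiper belt of 0.02 Earth masses [14] has $GM/r^2\approx2\times10^{-13}$ m/s² at 45 AU. The quantity $g$ includes this attraction, and we do not try to separate it from a change in the force law. Odyssey's fly-by and solar conjunction experiments are not considered.

## 3 Mission profile and spacecraft

### 3.1 Mission profile

The reference arc lasts three years and runs from 40 to 55 AU at 5 AU/yr. The transverse speed is $v_t\le5$ km/s. We assume that the arc lies outside the dust disc of the ecliptic, where impacts would add an error that we have not estimated.

Let $Y$ be one year. The probe cycles through $u_+,u_0,u_-$ and stays in each attitude for a *dwell* of $Y/12$. The cycle has period $P=Y/4$, and the dwell midpoints are

$$\tau_k=(k+\tfrac12)\,Y/12,\qquad k=-18,\dots,17.$$

The range is measured at $\tau_k-h$, $\tau_k$ and $\tau_k+h$, with $h=15$ days. This leaves ten hours between dwells for the slew.

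During a dwell the probe rolls about the Sun line once per hour, for a whole number of turns. The roll leaves $u$ unchanged and averages out the transverse forces. Attitude is controlled by wheels, with no thrusting during the arc.

### 3.2 Spacecraft

We keep Odyssey's mass, $m=420$ kg, and its cubic bus of edge 1 m. A radioisotope source replaces the solar arrays. The spacecraft lies inside the prism

$$|x_1|+\sqrt3\,|x_3|\le1.4\ \text{m},\qquad |x_2|\le0.7\ \text{m}. \tag{3}$$

The cube fits, since $(1+\sqrt3)/2<1.4$. Only the two upper faces of the prism are built. They form a thermally insulated roof of projected area $A=3.92$ m². With the solar flux $\Phi=0.85$ W/m² at 40 AU, the scale of the radiation pressure is

$$a_\odot=\frac{\Phi A}{mc}=2.65\times10^{-11}\ \text{m/s}^2 .$$

The roof is transparent to radio waves. Three fixed antennas, one per attitude, share a single amplifier. Their beams are wide enough to contain the Earth, so tracking requires no change of attitude. The amplifier follows the same schedule in every dwell, and its waste heat therefore contributes only to $s$.

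## 4 Instruments

### 4.1 Roof sunshield

We first give a criterion for exactness.

**Lemma 1.** *A design is exact for S if and only if*

$$\sum_k w_ku_k=0,\qquad \sum_{k:\ n_i\cdot u_k=\mu}w_k=0\quad\text{for every face } i\text{ and every }\mu>0. \tag{4}$$

*It is exact for T if and only if (4) holds with $w_k$ replaced by $w_ku_k$ in the second sum.*

*Proof.* Insert (1) or (2) into $\sum w_kf(u_k)$ and group the terms by face and by incidence. The result is linear in $s$ and in finitely many values $\varphi_i(\mu)$ or $V_i(\mu)$, which can be chosen independently. Their coefficients are the stated sums. ∎

*Proof of Theorem 1a.* Take

$$u_0=(0,0,1),\qquad u_\pm=\left(\pm\tfrac{\sqrt3}{2},0,\tfrac12\right),\qquad w_\pm=1,\quad w_0=-1 .$$

The upper faces of (3) have normals $n_\pm=(\pm\frac12,0,\frac{\sqrt3}{2})$. Their incidence cosines are:

| | $u_+$ | $u_0$ | $u_-$ |
|---|---|---|---|
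| $n_+$ | $\sqrt3/2$ | $\sqrt3/2$ | $0$ |
| $n_-$ | $0$ | $\sqrt3/2$ | $\sqrt3/2$ |

The other normals are $-n_\pm$ and $(0,\pm1,0)$, and these faces are never lit. Each roof face is lit twice, at the same incidence and with opposite weights. Also $u_++u_--u_0=0$. Lemma 1 gives

$$g=a(u_+)+a(u_-)-a(u_0). \tag{5}$$

∎

A ray from an interior point towards the Sun leaves a convex body through a lit face. The roof therefore shades the whole interior of (3) in all three attitudes. The shape and materials of the bus play no role in (5).

### 4.2 Pyramid option

*Proof of Theorem 1b.* Take unit vectors $u_1,u_2,u_3$ with mutual scalar products $-1/3$, and put $u_0=u_1+u_2+u_3$. Then $|u_0|=1$ and $u_0\cdot u_j=1/3$.

Give the three side faces normals along $N_j=u_0+u_j$, and the base the normal $-u_0$. Any three of these four vectors are independent, and $N_1+N_2+N_3+4(-u_0)=0$. They are therefore the normals of a triangular pyramid.

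The base is never lit. For the sides,

$$N_j\cdot u_j=N_j\cdot u_0=\tfrac43,\qquad N_j\cdot u_l=0\quad(l\ne0,j).$$

The weights $w_1=w_2=w_3=\frac12$ and $w_0=-\frac12$ sum to 1, satisfy (4), and have gain 2. ∎

### 4.3 Tetrahedron option

*Proof of Theorem 1c.* Take normals along

$$N_{1,2}=(\pm\sqrt2,0,\sqrt3),\qquad N_{3,4}=(0,\pm\sqrt2,-\sqrt3).$$

They span space and sum to zero, so they define a tetrahedron. The orthogonal map $R(x_1,x_2,x_3)=(-x_2,x_1,-x_3)$ has order 4. It permutes the four normals cyclically and fixes no non-zero vector.

Consider the following unit vectors and their scalar products with the $N_i$.

| Attitude | $N_1$ | $N_2$ | $N_3$ | $N_4$ |
|---|---|---|---|---|
| $p_0=(0,0,1)$ | $\sqrt3$ | $\sqrt3$ | $-\sqrt3$ | $-\sqrt3$ |
| $p_+=(\sqrt6/4,\ \sqrt6/4,\ 1/2)$ | $\sqrt3$ | $0$ | $0$ | $-\sqrt3$ |
| $p_-=(\sqrt6/4,\ -\sqrt6/4,\ 1/2)$ | $\sqrt3$ | $0$ | $-\sqrt3$ | $0$ |
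| $p_1=(2\sqrt6/5,\ 0,\ 1/5)$ | $\sqrt3$ | $-3\sqrt3/5$ | $-\sqrt3/5$ | $-\sqrt3/5$ |

The design consists of their orbits under $R$:

- the two attitudes $\pm p_0$, each with weight $-1/2$;
- the eight images of $p_\pm$, each with weight $2/3$;
- the four images of $p_1$, each with weight $-5/6$.

The weights sum to $-1+16/3-10/3=1$, and the gain is $29/3$. The vector $\sum w_ku_k$ is fixed by $R$, so it vanishes.

Each of $p_+,p_-,p_1$ lights face 1 alone, so their other images light other faces alone. The attitude $-p_0$ does not light face 1. Thus face 1 is lit only in the four tabulated attitudes, always at the same incidence. Its vector sum is

$$-\tfrac12p_0+\tfrac23(p_++p_-)-\tfrac56p_1=\left(\tfrac{\sqrt6}{3}-\tfrac{\sqrt6}{3},\ 0,\ -\tfrac12+\tfrac23-\tfrac16\right)=0 .$$

By symmetry the same holds for the other faces, and Lemma 1 applies. ∎

This option needs no insulation between the lit faces and the bus, to first order in the absorbed power. On a spacecraft with an inertial sensor, it removes self-gravity and the linear Sun-induced thermal error together. Its gain is larger, and we do not use it in the forecast.

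### 4.4 Optimality of the shields

*Proof of Theorem 2.* a) A bounded polyhedron has a lit face in every attitude. The number $N(u)$ of lit faces therefore satisfies $1\le N\le M$ on the attitudes used. The function $f_*=2N/(M+1)$ belongs to S, and on these attitudes

$$|1-f_*|\le\frac{M-1}{M+1}.$$

If $M=1$, then $f_*=1$ cannot be distinguished from $g$. Otherwise put $\gamma=\eta(M+1)/(M-1)$. Consider the two situations with $g=\pm\gamma$, $f=\mp\gamma f_*$, and measurement errors $\mp\gamma(1-f_*)$. The errors are at most $\eta$, and all measured accelerations vanish in both situations. Any estimator is wrong by at least $\gamma$ in one of them.

An exact design has worst-case error $G\eta$. Hence $G\ge(M+1)/(M-1)>1$, which requires a negative weight.

b) The normals, weighted by the face areas, sum to zero. By Carathéodory's theorem, some positive combination of at most four normals vanishes. Since any three are independent, exactly four occur, and they span space. In every attitude, between one and three of these four faces are lit. Repeat part a) with $M=3$, counting only these faces.

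c) Take $\varphi_i(\mu)=\lambda\mu^2$ for $\mu>0$ on all six faces. Then $\sum_i\varphi_i=\lambda|u|^2=\lambda$ in every attitude, which cannot be distinguished from $g$. This is the incidence law of ordinary Lambertian scattering.

d) Suppose that the design has at most three attitudes. Each attitude lights some face, so by (4) it belongs to a subset whose weights sum to zero. That subset is not a single attitude, since weights are non-zero. It is not the whole design, whose weights sum to 1. There are therefore three attitudes, and each belongs to a pair of opposite weights.

Take one such pair. The remaining attitude has weight 1. Its own partner has weight $-1$, and so the last attitude has weight 1. The first condition in (4) now reads $u_0=u_++u_-$. Taking norms gives $u_+\cdot u_-=-1/2$ and $u_0\cdot u_\pm=1/2$. ∎

### 4.5 Radio tracking

The three attitudes are visited at different times, during which the forces drift. Ranges are also measured from the moving Earth. One filter deals with both effects.

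Write $\alpha\in\{+,0,-\}$ for the attitude. Let $f_\alpha(t)$ be the non-gravitational acceleration that the probe would have at time $t$ in attitude $\alpha$. The *closure error*

$$\varepsilon(t)=f_+(t)+f_-(t)-f_0(t)$$

vanishes whenever the force law at time $t$ is in class S. The law itself may change with time.

Subtract from the radial equation of motion the known gravity and the centrifugal term $v_t^2/r$, both evaluated along the reconstructed orbit. Between $\tau_k-h$ and $\tau_k+h$, the remaining sunward displacement obeys

$$\ddot\xi=g+f_{\alpha(k)} .$$

The error in the centrifugal term is budgeted in Section 4.6.

Let $y_k^-,y_k^0,y_k^+$ be the three measurements of $\xi$ in dwell $k$, with independent zero-mean noise of standard deviation $\sigma$. Form

$$D_k=\frac{y_k^--2y_k^0+y_k^+}{h^2}.$$

Velocity changes during slews drop out of $D_k$, as do range biases that are constant over a dwell.

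Converting a terrestrial range into a heliocentric distance adds errors at the annual frequency and its low harmonics. We allow for a contribution to $D_k$ of the form

$$\mathrm{Re}\sum_{q=1}^3 b_{\alpha(k),q}(\tau_k)\,e^{2\pi iq\tau_k/Y}, \tag{6}$$

with unknown, slowly varying amplitudes that may depend on the attitude.

Let $B$ be the quadratic B-spline [15] obtained by convolving three copies of the uniform density on $[-Y/2,Y/2]$. Let $\Lambda(t)=\max(h-|t|,0)/h^2$. Both are non-negative and have unit integral. The estimator is

$$\hat g=\sum_kW_kD_k,\qquad W_k=w_{\alpha(k)}\,P\,B(\tau_k).$$

Below, $\|\cdot\|$ is the supremum over $|t|\le3Y/2+h$.

**Theorem 3.** *If $g$, $f_\alpha$ and $b_{\alpha,q}$ have three continuous derivatives, then*

$$\hat g=\int(B*\Lambda)(t)\,[g(t)+\varepsilon(t)]\,dt+E_{\rm drift}+E_{\rm annual}+E_{\rm noise},$$

*where*

$$|E_{\rm drift}|\le0.021\,P^3\sum_\alpha\|(g+f_\alpha)'''\|,\qquad |E_{\rm annual}|\le0.009\,Y^3\sum_{\alpha,q}\|b_{\alpha,q}'''\|,$$

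*and $E_{\rm noise}$ has mean zero and variance $6\sigma^2h^{-4}\sum W_k^2$.*

*Proof.* For an integer $j\ne0$, put $\nu=2\pi j/Y$ and define

$$(\mathcal AF)(t)=\frac1Y\int_{-Y/2}^{Y/2}F(t+z)\,e^{-i\nu z}\,dz .$$

Then $(\mathcal A^3F)(0)=\int BF\,e^{-i\nu t}dt$. The primitive $I(z)=\int_{-Y/2}^ze^{-i\nu z'}dz'$ vanishes at both ends of the interval. Integration by parts gives

$$(\mathcal AF)(t)=-\frac1Y\int_{-Y/2}^{Y/2}F'(t+z)\,I(z)\,dz .$$

The modulus $|I(z)|=2|\sin(\nu(z+Y/2)/2)|/|\nu|$ has mean $4/(\pi|\nu|)=2Y/(\pi^2|j|)$. Since $\mathcal A$ commutes with differentiation, three applications give

$$\left|\int BF\,e^{-2\pi ijt/Y}dt\right|\le\left(\frac{2Y}{\pi^2|j|}\right)^3\sup_{|t|\le3Y/2}|F'''| . \tag{7}$$

The midpoints belonging to one attitude form a lattice $\tau+P\mathbb Z$, restricted to the support of $B$. Since $P=Y/4$, Poisson summation gives

$$P\sum_{t\in\tau+P\mathbb Z}B(t)F(t)\,e^{2\pi iqt/Y}=\sum_{l\in\mathbb Z}e^{2\pi il\tau/P}\int BF\,e^{-2\pi i(4l-q)t/Y}dt . \tag{8}$$

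The series converges absolutely by (7).

For $q=0$, the term $l=0$ is $\int BF$. The other terms total at most

$$2\zeta(3)\,(2/\pi^2)^3P^3\sup|F'''|<0.021\,P^3\sup|F'''| . \tag{9}$$

For $q=1,2,3$, no integer $4l-q$ vanishes, and $\sum_l|4l-q|^{-3}\le7\zeta(3)/8$. The whole of (8) is then at most

$$\tfrac78\zeta(3)\,(2/\pi^2)^3Y^3\sup|F'''|<0.009\,Y^3\sup|F'''| . \tag{10}$$

By Taylor's formula with integral remainder, the contribution of $\xi$ to $D_k$ is $[\Lambda*(g+f_{\alpha(k)})](\tau_k)$. Apply (8) and (9) to $F=\Lambda*(g+f_\alpha)$, noting that convolution with $\Lambda$ does not increase the bound on the third derivative. Sum over $\alpha$, using $\sum w_\alpha(g+f_\alpha)=g+\varepsilon$. This gives the main term and $E_{\rm drift}$.

Applying (10) to (6) gives $E_{\rm annual}$. Finally, the noise terms in the $D_k$ are independent, each with variance $6\sigma^2/h^4$. ∎

In particular, quadratic drifts of the forces and of the annual amplitudes cause no error. Taking $F=1$ in (8) gives $\sum|W_k|=3$. The sum of the 36 squared weights is $0.4125$, equal to $3P\int B^2=33/80$ to this precision. The range noise therefore contributes $1.57\,\sigma/h^2$.

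### 4.6 Error budget

Departures from class S enter through $\varepsilon$. Since $B*\Lambda$ is a probability density, they contribute at most $\sup|\varepsilon|$. We evaluate them at 40 AU, where sunlight is strongest. The tolerances below are requirements on the mission.

- **Pointing.** The body-fixed acceleration satisfies $|s|\le5\times10^{-10}$ m/s², equivalent to 63 W of directed power. Each attitude is held to $\delta=10^{-5}$ rad. The error is at most $3\delta|s|$.

- **Roof.** Anisotropy, edges, misalignment and the finite solar disc leave a closure error of at most $10^{-3}a_\odot$. To see what this demands of the alignment, take a face of area $A/\sqrt3$ with specular and diffuse fractions $\rho_s$ and $\rho_d$:
$$\varphi(\mu)=-\frac{a_\odot}{\sqrt3}\left[(1-\rho_s)\mu+2\rho_s\mu^3+\tfrac23\rho_d\mu^2\right].$$
The bracket has slope at most 4.5 at $\mu=\sqrt3/2$, and at most 1 at $\mu=0$. To first order, a tilt $\delta_f$ separates the two lit cosines by at most $\delta_f$, and raises the grazing cosine by at most $\delta_f$. The two faces then contribute at most $6.4\,\delta_fa_\odot$. A tolerance $\delta_f=5\times10^{-5}$ rad uses a third of the allowance.

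- **Heat.** Sunlight leaking through the roof and changes in wheel dissipation make the recoil depend on attitude. This dependence is limited to $Q=1$ mW of directed power, for an error of at most $3Q/mc$.

- **Radio beam.** A 20 W beam, emitted for one hour at mid-dwell, contributes $4.4\times10^{-13}$ m/s² to $D_k$. It is calibrated to 1% for each antenna and subtracted.

- **Interstellar gas.** We take a density of $3\times10^{-22}$ kg/m³, a relative speed of 50 km/s, a cross section of 5 m² and a momentum transfer factor of 2. The drag is then $1.8\times10^{-14}$ m/s² per attitude. It is corrected to 30%.

- **Drift.** A radiation pressure of $2a_\odot$ decreasing as $r^{-2}$ has a third derivative of $2.5\times10^{-12}$ m/s² per yr³. We allow twice this value for each attitude in Theorem 3.

- **Annual terms.** Odyssey's VLBI accuracy of 70 µas [1] gives a parallax error of 51 m, or $2\times10^{-12}$ m/s² in $D_k$. An amplitude varying as $1/r$ then has a third derivative of $2.4\times10^{-14}$ m/s² per yr³. We allow $2\times10^{-13}$ for each attitude, summed over harmonics.

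- **Roll.** At roll rate $\omega$, the transverse force leaves a velocity $\delta v\le2|f_\perp|/\omega<7\times10^{-7}$ m/s. Through the centrifugal term, this contributes at most $3\times2v_t\,\delta v/r$.

- **Ranging.** We take $\sigma=3$ cm. BepiColombo has demonstrated centimetre-level Ka-band ranging [16], although at a much shorter distance.

- **Fluctuations.** Solar variability and on-board noise add an independent scatter of $3\times10^{-14}$ m/s² to each dwell, about $6\times10^{-4}$ of $2a_\odot$. This is multiplied by $(\sum W_k^2)^{1/2}=0.64$.

- **Angular rate.** Thirty evenly spaced VLBI sessions give $\delta\dot\theta\approx70\ \mu\text{as}\times\sqrt{12/30}/(3Y)=2.3\times10^{-18}$ rad/s. The resulting centrifugal error is $2v_t\,\delta\dot\theta$.

**Table 1.** Error budget for the reference arc, in units of $10^{-14}$ m/s².

| Systematic term | Bound | Random term | Standard deviation |
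|---|---|---|---|
| Pointing | 1.5 | Ranging | 2.8 |
| Roof | 2.7 | Fluctuations | 1.9 |
| Heat | 2.4 | Angular rate | 2.3 |
| Radio beam | 1.3 | | |
| Interstellar gas | 1.6 | | |
| Drift | 0.5 | | |
| Annual terms | 0.5 | | |
| Roll | 0.4 | | |
| **Linear sum** | **10.9** | **Quadrature sum** | **4.1** |

If all systematic terms have the same sign, the root mean square error is

$$\sqrt{10.9^2+4.1^2}\times10^{-14}\ \text{m/s}^2\approx1.2\times10^{-13}\ \text{m/s}^2 .$$

Adding every entry in quadrature gives $6\times10^{-14}$ m/s². With Odyssey's original 1 m ranging, the total is about $10^{-12}$ m/s². The terms tied to sunlight grow towards the Sun: at 10 AU, the roof term alone is $4\times10^{-13}$ m/s².

## 5 Conclusions

Gravity can be separated exactly from unknown body-fixed forces and unknown isotropic surface forces by the shape and attitude of a single rigid spacecraft. Three attitudes are necessary and sufficient. Four attain the optimal gain for generic polyhedra, and fourteen also remove all linear effects of solar heating. None of these cancellations is possible by spin or reversal.

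The reference mission reaches $1.2\times10^{-13}$ m/s² beyond 40 AU with systematic errors added linearly. The corresponding figures are $4\times10^{-11}$ m/s² for Odyssey's main spacecraft within 13 AU, $8\times10^{-12}$ m/s² for Enigma, and $10^{-11}$ m/s² for OSS. We know of no more accurate design for tracking a single deep space probe.

This forecast has two limitations. It does not reach the figures quoted for the two-body concepts [9,10], although Theorem 1c cancels a Sun-locked sensor error that spin leaves in place. It also rests on tolerances that remain to be demonstrated, chiefly the $10^{-3}$ closure of the roof and the 1 mW limit on attitude-dependent recoil.
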